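# The endpoint gradient estimate for Neumann semigroups on narrow strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Neumann semigroup of $\Delta+Z$ on a narrow non-convex strip, F.-Y. Wang proved $|\nabla P_tf|\le C_{p,t}(P_t|\nabla f|^p)^{1/p}$ for $p>1$, with a constant that blows up as $p\downarrow1$. We prove the case $p=1$ in two settings. The first allows every drift in Wang's class, including unbounded non-gradient drifts, when the concavity of the boundary decays integrably. The second allows bounded measurable drifts and needs no curvature bound.

## 1. Introduction

Let $\phi_1<\phi_2$ be functions on $\mathbb R^d$, and put
$$D=\{z=(x,y):\phi_1(x)\le y\le\phi_2(x)\},\qquad a_1=y-\phi_1,\quad a_2=\phi_2-y,\quad w=\phi_2-\phi_1 .$$
Let $P_t$ be the Neumann semigroup of $L=\Delta+Z$ on $D$. Wang [W] assumes the following, for $i=1,2$ and some $K\ge0$.

- **(i)** $\phi_i\in C^2$, $w\to0$ at infinity, $\liminf_{|x|\to\infty}\langle\nabla\phi_1,\nabla\phi_2\rangle>-1$, and $\langle\nabla\phi_1,\nabla\phi_2\rangle\le|\nabla\phi_i|^2$ for large $|x|$.
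- **(ii)** $Z\in C^1$ and $\langle\nabla_vZ,v\rangle\le K|v|^2$ on $D$.
- **(iii)** $(-1)^i\operatorname{Hess}\phi_i\le Kw$.
- **(iv)** $a_iLa_i+|\nabla\phi_i|^2\le K$ on $D$.
- **(v)** $Lw\ge-Kw$ and $|\nabla w|\le Kw$ on $D$.

His Theorem 1.1 states that
$$|\nabla P_tf|\le e^{c+cpt/(p-1)}(P_t|\nabla f|^p)^{1/p},\qquad p>1,\tag{1.1}$$
$$|\nabla P_tf|^2\le\frac{cp\,(P_t|f|^p)^{2/p}}{2(p-1)^2(1-e^{-cpt/(p-1)})},\qquad 1<p\le2.\tag{1.2}$$
We prove the endpoint estimate
$$|\nabla P_tf|\le Ce^{Ct}P_t|\nabla f|,\qquad t>0,\ f\in C_b^1(D).\tag{E}$$
It implies (1.1) with a constant independent of $p$.

### Previous results

The estimates of Hsu [H], Sturm [S1] and Erbar–Rigoni–Sturm–Tamanini [ERST] bound $|\nabla P_tf|$ by a Feynman–Kac expectation of $|\nabla f|$. On a non-convex domain the weight is an unbounded exponential of the boundary local time. Removing it by Hölder's inequality forces $p>1$, as in [W] and in Sturm's sharp estimates for compact smooth boundaries [S2]. Cheng and Lin [CL] allow unbounded curvature and obtain bounds in terms of $\|f\|_\infty$.

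A second approach works on symmetric Dirichlet spaces. Under doubling and a Poincaré inequality, Coulhon–Jiang–Koskela–Sikora [CJKS] show that Gaussian gradient bounds are equivalent to $|\nabla P_tf|^2\le CP_{ct}|\nabla f|^2$. The recent preprint [LY] derives (E) from a Li–Yau inequality for the heat kernel, and obtains it, for example, on Carnot groups. Wang's operators, however, need not be symmetric. They need not have uniform Gaussian bounds either, since an unbounded drift can carry mass arbitrarily far in a fixed time.

### New results

**Theorem A.** *Assume (i)–(v) and the following condition.*

**(D)** *There is a nonnegative, nondecreasing $k\in C^2([0,\infty))$ such that $(-1)^i\operatorname{Hess}\phi_i\le wk(w)$ for $i=1,2$, and*
$$\beta(r):=\sup_{|x|\ge r}\big(wk(w)+w^3k'(w)\big)\quad\text{is integrable on }[0,\infty).$$

*Then (E) holds.*

Condition (D) does not involve $Z$. With $k\equiv K$, it holds whenever $\int_0^\infty\sup_{|x|\ge r}w\,dr<\infty$.

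It also holds for all three explicit families in [W, Example 1.1], where $\phi_i=\lambda_i\varphi(|x|)$ for large $|x|$:

- For $\varphi=e^{-\lambda r^\delta}$ with $\delta\le1$, or $\varphi=r^{-\delta}$ with $\delta>1$, take $k\equiv K$.
- For $\varphi=r^{-\delta}$ with $\delta\le1$, take $k(v)=Cv^{2/\delta}$.
- For $\varphi=\log^{-\delta}(e+r)$, take $k(v)=C\exp\big(-2((\lambda_2-\lambda_1)/v)^{1/\delta}\big)$.

In the last two cases $|\operatorname{Hess}\phi_i|\le C|x|^{-2}w$ at infinity, and $\beta(r)=O(r^{-3/2})$.

**Theorem B.** *Suppose that $\nabla\phi_1,\nabla\phi_2$ are bounded and uniformly Hölder continuous, that $w$ is bounded with $|\nabla w|\le Kw$, and that $Z$ is bounded and measurable. Then (E) holds for all bounded Lipschitz $f$. These hypotheses are satisfied whenever (i)–(v) hold and $Z$ is bounded.*

Theorem B drops (i)–(iv), apart from the Lipschitz bound, and the first half of (v). For example, it allows $\phi_1=\sin x_1$ and $w=e^{-\sqrt{1+|x|^2}}$, which violate (iii).

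**Corollary C.** *Assume (i)–(v), and either (D) or that $Z$ is bounded. Then*
$$P_t(f^2\log f^2)-P_tf^2\log P_tf^2\le Ct\,P_t|\nabla f|^2\qquad(t\le1,\ f\in C_b^1),$$
$$|\nabla P_tf|^2\le\frac{C}{(p-1)(t\wedge1)}(P_t|f|^p)^{2/p}\qquad(t>0,\ 1<p\le2,\ f\text{ bounded}).$$

The second bound replaces the order $(p-1)^{-2}$ in (1.2) by $(p-1)^{-1}$, the optimal order for the Euclidean heat semigroup.

Within (i)–(v), I do not settle (E) when $Z$ is unbounded and (D) also fails.

**Conventions.** Constants $C,c>0$ depend only on the data. Write $D_R=D\cap\{|x|\le R\}$, and let $\rho$ be the intrinsic distance. For non-smooth $f$, $|\nabla f|$ is the local Lipschitz constant.

In both theorems $w$ is bounded and the $\phi_i$ are Lipschitz; under (iv), evaluate at $a_i=0$. Any two points can be joined by following the graph of $\phi_1+\lambda w$, with $\lambda\in[0,1]$ fixed, over a segment and then moving vertically. Hence $\rho(z,z')\asymp|z-z'|$, and for $R\ge1$ points of $D_R$ are joined inside $D_R$ by paths of length at most $CR$.

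## 2. Proof of Theorem A

Let $\Phi$ and $\gamma$ be the standard normal distribution function and density. As in Bakry–Ledoux [BL], we study $\Phi^{-1}(P_tf)$ for smoothed indicator functions $f$. The new step is Lemma 2. It shows that, after a change of measure and outside a negligible event, the local-time weight stays bounded as long as a normalised gradient is not small.

### 2.1 Preliminaries

By [W], the reflecting diffusion $dX=\sqrt2\,dB+Z\,ds+N\,dl$ does not explode. Here $N$ is the inward unit normal. We use the following estimate from [W, Theorem 4.1 and part (a) of the proof of Theorem 1.1]. If the second fundamental form is at least $-\sigma$, then
$$|\nabla P_tf|(z)\le E_z\Big[|\nabla f|(X_t)\,e^{Kt+\int_0^t\sigma(X_s)dl_s}\Big],\qquad f\in C_b^1(D).\tag{2.1}$$
We also use standard local parabolic regularity. The gradient $\nabla P_tf$ is continuous on $(0,\infty)\times D$, and up to $t=0$ at interior points when $f$ is smooth. For $t>0$, $X_t$ is almost surely an interior point. Finally, $dP_{t-s}f(X_s)=\sqrt2\,\nabla P_{t-s}f(X_s)\cdot dB_s$.

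Put $\psi=k(w)a_1a_2$. This function is bounded, and $|\nabla\psi|\le C\beta(|x|)$. On $\partial D$ we have $N\psi\ge wk(w)$, so by (D) we may take $\sigma=N\psi$ in (2.1).

By (iv) and (v),
$$2L(a_1a_2)=Lw^2-La_1^2-La_2^2\ge-C,\qquad Lk(w)=k'(w)Lw+k''(w)|\nabla w|^2\ge-C.$$
Hence $L\psi\ge-C$, and Itô's formula gives
$$A_s:=Ks+\int_0^sN\psi\,dl\le C-\sqrt2\int_0^s\nabla\psi\cdot dB,\qquad s\le1.\tag{2.2}$$
By (2.1) and the Markov property, $|\nabla P_{t-s}f|(X_s)e^{A_s}$ is a submartingale.

**Lemma 1.** *There is a constant $C$ with the following properties.*

*(a) $E_z\rho(X_s,z')\le CR$ for $R\ge1$, $z,z'\in D_R$ and $s\le1$.*

*(b) For every $R_0\ge1$ there is $t_1\in(0,1)$ such that*
$$P_{t'}g(z')\le P_tg(z)\exp\Big(\frac{CR^2}{t-t'}+C\log\frac t{t'}\Big)$$
*for all $0\le g\in C_b(D)$, $1\le R\le R_0$, $z,z'\in D_R$ and $0<t'<t\le t_1$.*

It is essential that $C$ does not depend on $R_0$.

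*Proof.* (a) Let $g\in C_b^1$ satisfy $|\nabla g|\le1$ and $0\le g\le1+|x|$. By (1.1), $|\nabla P_sg|\le C$, so Itô's formula gives $\operatorname{Var}g(X_s)\le C$.

Fix $z_0$. By non-explosion there is $R_1$ with $P_{z_0}(X_s\in D_{R_1})\ge1/2$ for all $s\le1$. Chebyshev's inequality gives $P_sg(z_0)\le C$, and therefore $P_sg\le CR$ on $D_R$. Now let $g\uparrow\sqrt{1+|x|^2}$.

(b) On $D_{R_0+1}$ we have $w\ge w_0>0$ and $|Z|\le M$ for some $w_0,M$. Near the boundary, flatten by $(x,y)\mapsto(x,y-\phi_i(x))$ and reflect evenly. Then $u=P_tg$ solves a divergence-form parabolic equation with drift at most $CM$ and ellipticity constants independent of $R_0$.

At scales $\ell\le c\min(1,w_0,1/M)$ the rescaled drift is at most $1$. The parabolic Harnack inequality [AS] therefore gives
$$u(\tau,\xi)\le Cu(\tau+\ell^2,\xi')\qquad(\xi,\xi'\in D_{R_0},\ |\xi-\xi'|\le\ell,\ \ell^2\le\tau),$$
with $C$ independent of $R_0$. Choose $t_1$ so that all $\ell\le\sqrt{t_1}$ are allowed.

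First go from $(t',z')$ to $((t+t')/2,z')$ in at most $1+\log_2(t/t')$ steps. Then go to $(t,z)$ along a path in $D_R$ in $O(R^2/(t-t'))$ equal steps. ∎

### 2.2 A change of measure

Fix $\delta\in(0,1)$ and a smooth function $\chi$ on $\mathbb R^{d+1}$ with
$$|\nabla\chi|\le\delta^{-1/2},\qquad|\chi|\le\delta^{-1/4}.\tag{2.3}$$
Let $f=\Phi(\chi)$, and define the following functions of $(t,z)$:
$$\zeta=\Phi^{-1}(P_tf),\qquad\kappa=\sqrt{t+\delta}\,|\nabla\zeta|,\qquad\alpha=\frac{\gamma(\zeta)}{\sqrt{t+\delta}},\qquad\nu=\frac{P_t[\alpha(0,\cdot)]}{\alpha}.$$
Then $|\zeta|\le\delta^{-1/4}$, $\kappa(0,\cdot)\le1$, $\nu(0,\cdot)=1$, and
$$|\nabla P_tf|=\kappa\alpha=\frac\kappa\nu\,P_t\big[\delta^{-1/2}\gamma(\chi)\big].\tag{2.4}$$
On bounded time intervals $\kappa$ and $1/\nu$ are bounded by constants depending on $\delta$. We will remove this dependence.

Fix $(t,z)$ and start $X$ at $z$. Write $r_s=t-s+\delta$ and $\zeta_s=\zeta(t-s,X_s)$, and define $\kappa_s,\alpha_s,\nu_s$ likewise. Itô's formula gives
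$$d\zeta=\sqrt2\,\nabla\zeta\cdot dB+\zeta|\nabla\zeta|^2ds,\qquad\frac{d\gamma(\zeta)}{\gamma(\zeta)}=-\sqrt2\,\zeta\nabla\zeta\cdot dB-|\nabla\zeta|^2ds.\tag{2.5}$$
Thus $\alpha_s=\alpha_0\mathcal E_se^{J_s}$, where $\mathcal E$ is the exponential martingale of $-\sqrt2\int\zeta\nabla\zeta\cdot dB$ and
$$J_s=\int_0^s\frac{\frac12-\kappa_u^2}{r_u}\,du,\qquad e^{J_s}\le\sqrt{r_0/r_s}.$$
Under $Q=\mathcal E_tP_z$, the process $W=B+\sqrt2\int\zeta\nabla\zeta\,ds$ is a Brownian motion. Optional stopping gives, for every stopping time $\tau\le t$,
$$\kappa_0\le E^Q[\kappa_\tau e^{J_\tau+A_\tau}],\qquad\nu_0=E^Q[\nu_\tau e^{J_\tau}].\tag{2.6}$$
For $c>0$ put $\tau_c=t\wedge\inf\{s:\kappa_s\le c\}$.

### 2.3 The key lemma

**Lemma 2.** *There is $C_0\ge1$, and for each $\varepsilon\in(0,1/2)$ there is $T(\varepsilon)\in(0,1)$, both independent of $\delta$ and $\chi$, with the following property. Suppose that $t+\delta\le T(\varepsilon)$ and $\kappa\le1/\varepsilon$ on $[0,t]\times D$. Then for every $z$ there is a stopping time $\theta$ such that*
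$$E^Q\big[\sqrt{r_0/r_\theta}\,;\ \theta\le t\big]\le\varepsilon^2,\qquad e^{A_s}\le C_0\quad\text{for }s\le\theta\wedge\tau_\varepsilon .$$

*Proof.* In this proof the constants $C$ are independent of $\varepsilon$.

Put $\beta_n=\beta(n-1)-\beta(n)$ for $n\ge1$. Then $\beta(|x|)\le\sum_n\beta_n1_{\{|x|\le n\}}$, and $\sum n\beta_n<\infty$ by (D). Choose an integer $R_0\ge1$ with
$$\varepsilon^{-4}\sum_{n>R_0}n\beta_n\le1.\tag{2.7}$$
We take $T$ small in terms of $\varepsilon$ and $R_0$. In particular $T\le t_1$.

**Step 1: controlling the noise.** Put $v=|\zeta||\nabla\zeta|$ and $Y=\sqrt{1+\zeta^2}$, and define $Q$-martingales by
$$dM^1=-\sqrt2\,\nabla\psi\cdot dW,\qquad dM^2=\sqrt2\,\frac\zeta Y\nabla\zeta\cdot dW,\qquad dM^3=\sqrt2\,\zeta\nabla\zeta\cdot dW.$$
Since $d\zeta=\sqrt2\,\nabla\zeta\cdot dW-\zeta|\nabla\zeta|^2ds$, we have
$$dY\le dM^2-\frac{Y\kappa^2}r\,ds+\frac{2\,ds}{\varepsilon^2r},\qquad\frac12d\zeta^2\le dM^3-v^2ds+\frac{ds}{\varepsilon^2r}.\tag{2.8}$$

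Let $q_j=2^{-j}r_0$, and let $I_j=\{s\in[0,t]:q_j/2\le r_s\le q_j\}$, with left endpoint $s_j$. Let $e_n$ be the entrance time of $X$ into $D_n$. Define $\theta$ as the first $s$ at which, for some $j$ with $s\in I_j$, one of the following occurs:

- $|M^1_s-M^1_{s_j}|\ge q_j^{1/4}$;
- $|M^2_s-M^2_{s_j}|\ge q_j^{-1/4}$;
- $M^3_s-M^3_{e_n}-\frac12\int_{e_n}^sv^2\ge q_j^{-1/4}$ for some $n\le R_0$ with $e_n\le s$.

Set $\theta=\infty$ if there is no such $s$.

On $I_j$, the brackets of $M^1$ and $M^2$ increase by at most $Cq_j$ and $2\varepsilon^{-2}$ respectively. Also $\exp(\frac12M^3-\frac14\int v^2)$ is a martingale. By the exponential martingale inequality, the events with index $j$ have total probability at most $(4+R_0)\exp(-c\varepsilon^2q_j^{-1/4})$. Hence, for small $T$,
$$E^Q\big[\sqrt{r_0/r_\theta};\theta\le t\big]\le(4+R_0)\sum_{j\ge0}2^{(j+1)/2}e^{-c\varepsilon^2(2^j/T)^{1/4}}\le\varepsilon^2 .$$

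For $s\le s'\le\theta\wedge t$, summing over the blocks gives $|M^1_s|\le C$ and $|M^2_{s'}-M^2_s|\le Cr_{s'}^{-1/4}$. Take $T$ so small that $Cr^{-1/4}+2\varepsilon^{-2}\log(1/r)\le r^{-1/3}$ for $r\le T$. Then (2.8) gives, up to time $\theta\wedge t$,
$$\int_s^{s'}\frac{Y\kappa^2}r\le Y_s-Y_{s'}+r_{s'}^{-1/3},\tag{2.9}$$
$$\int_{e_n}^sv^2\le\zeta_{e_n}^2-\zeta_s^2+r_s^{-1/3}\qquad(n\le R_0,\ s\ge e_n).\tag{2.10}$$
By (2.2), for $s\le\theta\wedge\tau_\varepsilon$,
$$A_s\le C+C\sum_n\beta_n\ell_n,\qquad\ell_n:=\int_0^{\theta\wedge\tau_\varepsilon}1_{D_n}(X_s)\,v_s\,ds.\tag{2.11}$$

Fix $n$. Call a time $s\le\theta\wedge\tau_\varepsilon$ a *visit* if $X_s\in D_n$. We may assume that there are visits. The first one is $e=e_n$.

**Step 2: $\ell_n\le C\varepsilon^{-4}n$ for every $n$.** By (2.5), $Y$ is a submartingale under the original measure. Moreover $|\nabla Y(t',\cdot)|\le\varepsilon^{-1}(t'+\delta)^{-1/2}$. So for $t'\le t''\le t$ and $z',z''\in D_n$, Lemma 1(a) gives
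$$Y(t'',z'')\le E_{z''}Y(t',X_{t''-t'})\le Y(t',z')+\frac{Cn}{\varepsilon\sqrt{t'+\delta}}.$$
Combining this deterministic inequality with (2.9), every visit $s$ satisfies
$$\int_e^s\frac{Y\kappa^2}r\le\frac{Cn}{\varepsilon\sqrt{r_s}}.\tag{2.12}$$

Before $\tau_\varepsilon$ we have $\kappa\ge\varepsilon$, so $v\le\varepsilon^{-1}\sqrt r\cdot Y\kappa^2/r$. Apply (2.12) at the last visit with $r_s\ge r_e/2$. It shows that such visits contribute at most $C\varepsilon^{-2}n$ to $\ell_n$.

If there is a visit with $r_s\le r_e/2$, let $e'$ be the first one. By (2.9), $Y\ge Y_{e'}-r_{e'}^{-1/3}$ on $[e,e']$. Since $\int_e^{e'}\kappa^2/r\ge\varepsilon^2\log2$, inequality (2.12) yields
$$Y_{e'}\le C\varepsilon^{-3}n/\sqrt{r_{e'}}.$$
After $e'$, (2.9) gives $Y_s\le Y_{e'}+r_s^{-1/3}$. Therefore
$$\int_{e'}^{\theta\wedge\tau_\varepsilon}v\le\frac1\varepsilon\int_0^{r_{e'}}\big(Y_{e'}+r^{-1/3}\big)\frac{dr}{\sqrt r}\le C\varepsilon^{-4}n .$$

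**Step 3: $\ell_n\le Cn$ for $n\le R_0$.** Since $v\le\varepsilon^{-1}\delta^{-3/4}$, the times $s>t-\delta$ contribute at most $\delta^{1/4}/\varepsilon$. This is at most $1$ for small $T$.

Let $s\in(e,t-\delta]$ be a visit, so that $t-s\ge r_s/2$. Lemma 1(b), applied to $f$ and to $1-f$, gives
$$\log\frac{\Phi(-|\zeta_s|)}{\Phi(-|\zeta_e|)}\le\frac{Cn^2}{s-e}+C\log\frac2{r_s}.$$
The function $-\log\Phi(-a)-a^2/2$ is increasing for $a\ge0$. Hence $\zeta_e^2-\zeta_s^2$ is at most twice the right side, and (2.10) gives
$$\int_e^sv^2\le C\Big(\frac{n^2}{s-e}+r_s^{-1/3}\Big).$$

For $i\ge0$, group these visits according to $2^{-i-1}r_e\le r_s\le2^{-i}r_e$. If $s$ is the last visit in group $i$, the group lies in an interval of length at most $\min(s-e,2^{-i}r_e)$. For $i\ge1$ we also have $s-e\ge r_e/2$. By Cauchy–Schwarz, group $i$ contributes at most $C(n2^{-i/2}+2^{-i/3})$. Summing over $i$ proves the claim.

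Steps 2 and 3 and (2.7) bound the right side of (2.11) independently of $\varepsilon$. ∎

### 2.4 Completion of the proof

**A continuation estimate.** By (2.2), there is $C_1\ge1$ such that $\sup_zE_z(e^{A_h}-C_1)^+\to0$ as $h\to0$. By (2.5), $\gamma(\zeta_s)$ is a supermartingale. So if $\kappa(t,\cdot)\le\Lambda$, then (2.1) gives
$$|\nabla P_{t+h}f|\le\Lambda(t+\delta)^{-1/2}\big(C_1\gamma(\zeta(t+h,\cdot))+o(1)\big),$$
uniformly in $(t,z)$. Since $\gamma(\zeta)\ge\gamma(\delta^{-1/4})$, there is $h_0=h_0(\delta)>0$ such that $\kappa\le2C_1\Lambda$ on $[t,t+h_0]\times D$.

From now on, $\varepsilon=1/(10C_0C_1)$, $T=T(\varepsilon)$ and $\delta<T$. All times lie in $[0,T-\delta]$.

**The bound $\kappa\le2C_0$.** This holds at time $0$. Suppose that it holds up to time $t'$. Then $\kappa\le4C_0C_1\le1/\varepsilon$ up to time $t'+h_0$, so Lemma 2 applies for $t\le t'+h_0$.

Take $\tau=\theta\wedge\tau_1$ in (2.6). We have $J_\tau\le0$ and $\kappa_{\tau_1}\le1$, so
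$$\kappa(t,z)\le C_0\big(1+\varepsilon^{-1}Q(\theta\le t)\big)\le2C_0 .$$
Induction gives the bound on all of $[0,T-\delta]\times D$.

**The bound $\nu\ge1/(10C_0)$.** Let $\nu_*=\inf\nu>0$. We may assume that $\nu_*<1/2$.

Start at a point where $\nu<2\nu_*$, and let $\tau=t\wedge\inf\{s:\kappa_s\ge1/2\}$. Then $J_\tau\ge0$, so (2.6) gives $E^Q\nu_\tau<2\nu_*<1$. Since $\nu_t=1$, there must be a point $(t,z)$ at which both $\nu<2\nu_*$ and $\kappa\ge1/2$.

Restart from this point and take $\tau=\theta\wedge\tau_\varepsilon$. The identity in (2.6) gives
$$E^Qe^{J_\tau}\le2,\qquad E^Q[e^{J_\tau};\tau=t]\le2\nu_* .$$
In the inequality in (2.6), separate the cases $\tau=\theta$, $\kappa_\tau\le\varepsilon$ and $\tau=t$. This gives
$$\tfrac12\le C_0(\varepsilon^{-1}\varepsilon^2+2\varepsilon+2\nu_*)\le\tfrac3{10}+2C_0\nu_* ,$$
which proves the bound.

**General functions.** By (2.4), for every path $\Gamma$ in $D$ from $z$ to $z'$,
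$$|P_t\Phi(\chi)(z)-P_t\Phi(\chi)(z')|\le20C_0^2\int_\Gamma P_t\big[\delta^{-1/2}\gamma(\chi)\big],\qquad t\le T-\delta.\tag{2.13}$$
By mollification this holds for all Lipschitz $\chi$ satisfying (2.3).

Let $g\in C_c^1(\mathbb R^{d+1})$ have range $[m_0,m_1]$. For $b\in(m_0,m_1)$, put $d_b=\operatorname{sgn}(g-b)\operatorname{dist}(\cdot,\{g=b\})$, and let $\chi_b$ be $d_b/\sqrt\delta$ truncated at $\pm\delta^{-1/4}$. As $\delta\to0$,
$$m_0+\int\Phi(\chi_b)\,db\to g$$
pointwise and boundedly.

The set $\{b:|d_b(z)|\le a\}$ has measure at most $\operatorname{osc}_{\bar B(z,a)}g$. Consequently
$$\int\frac{\gamma(\chi_b(z))}{\sqrt\delta}\,db\le\frac{(m_1-m_0)\gamma(\delta^{-1/4})}{\sqrt\delta}+\int_0^\infty a\gamma(a)\,\frac{\operatorname{osc}_{\bar B(z,a\sqrt\delta)}g}{\sqrt\delta}\,da .$$
The right side converges boundedly to $|\nabla g|(z)$. Integrating (2.13) in $b$ and letting $\delta\to0$, we obtain
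$$|P_tg(z)-P_tg(z')|\le20C_0^2\int_\Gamma P_t|\nabla g|,\qquad t<T.$$
Cut-off and extension give the same inequality for $g\in C_b^1(D)$. Since $P_t|\nabla g|$ is continuous, (E) follows for $t<T$. The semigroup property gives it for all $t$. ∎

## 3. Non-symmetric kernels with Gaussian bounds

Let $(\mathcal X,d,\mu)$ be a separable metric measure space, and write $V(x,r)=\mu(B(x,r))\in(0,\infty)$. Let $p_t(x,y)$ be Markov transition densities satisfying the Chapman–Kolmogorov equation pointwise. Assume that, for some $\lambda\ge1$, all small $r,t$ and all locally Lipschitz $f$,
$$V(x,2r)\le CV(x,r),\qquad\int_{B(x,r)}|f-f_{B(x,r)}|\le Cr\int_{B(x,\lambda r)}|\nabla f|,\tag{3.1}$$
$$\frac{c\,e^{-Cd(x,y)^2/t}}{V(x,\sqrt t)}\le p_t(x,y)\le\frac{Ce^{-cd(x,y)^2/t}}{V(x,\sqrt t)},\tag{3.2}$$
$$|p_t(x,y)-p_t(x',y)|\le\frac{d(x,x')}{\sqrt t}\,\frac{Ce^{-cd(x,y)^2/t}}{V(x,\sqrt t)}\qquad\text{if }d(x,x')\le\sqrt t.\tag{3.3}$$

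**Proposition 3.** *Under these assumptions, $|\nabla P_tf|\le CP_t|\nabla f|$ for all small $t$ and all bounded Lipschitz $f$.*

In view of [LY], no novelty is claimed here for symmetric kernels. The reduction to a weighted Poincaré inequality follows [BBBC, E]. We obtain the kernel estimates it requires from discrete bridges, without using symmetry.

By (3.1) and (3.2), there are $a>0$ and an integer $\Lambda\ge2$, which we take large, such that
$$e^{ad^2/s}p_s\le Cp_{\Lambda s},\qquad p_s\le Ce^{Cd^2/s}p_{s'}\quad(s/2\le s'\le s).\tag{3.4}$$

**Lemma 4.** *Put $m=d(x,y)^2/t$. For small $t$, integers $n\ge1$ and $0<h\le t$,*
$$p_{t+(\Lambda-1)t/n}(x,y)\ge c\,e^{am/n}p_t(x,y),\tag{3.5}$$
$$p_{t+h}(x,y)\le Ce^{Chm/t}p_t(x,y).\tag{3.6}$$

*Proof.* Consider the bridge $x=z_0,z_1,\dots,z_n=y$ with density $\prod_jp_s(z_{j-1},z_j)/p_{ns}(x,y)$. Put $\xi_j=d(z_{j-1},z_j)^2/s$.

For (3.5), take $s=t/n$. Applying (3.4) to the $j$th factor gives
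$$Ee^{a\xi_j}\le Cp_{t+(\Lambda-1)s}(x,y)/p_t(x,y).$$
The triangle inequality and Cauchy–Schwarz give $\sum_j\xi_j\ge m$. Average over $j$ and use convexity.

For (3.6), take $t'=t+h$, $n=\lfloor t'/(2h)\rfloor$ and $s=t'/n\in[2h,4h]$. Applying (3.4) to every factor and using Jensen's inequality gives
$$\exp\Big(a\sum_jE\xi_j\Big)\le C^n\frac{p_{\Lambda t'}(x,y)}{p_{t'}(x,y)}\le C^{n+1}e^{Cm}.$$
So $E\xi_j\le C+Cm/n\le C+Chm/t$ for some $j$. Replace this one factor by $p_{s-h}$. The second inequality in (3.4) gives
$$p_t(x,y)/p_{t'}(x,y)\ge cEe^{-C\xi_j}\ge c\,e^{-CE\xi_j}.\qquad∎$$

Fix $x$ and $t$, and write $p(y)=p_t(x,y)$ and $\omega(y)=t^{-1/2}+d(x,y)/t$.

**Lemma 5.** *For small $t$ the following hold.*

*(a) $|\nabla_xp_t(x,y)|\le C\omega(y)p(y)$.*

*(b) $p(z)\le C_Hp(y)$ whenever $d(y,z)\le H/\omega(y)$.*

*(c) For each $\eta>0$ there are $H,R$, independent of $x$ and small $t$, such that with $r(y)=H/\omega(y)$,*
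$$p(y)\le\frac\eta{V(y,r(y))}\int_{B(y,r(y))}p\qquad\text{whenever }d(x,y)\ge R\sqrt t.$$

*Proof.* Take $s=1/(\Lambda\omega(y)^2)$. By (3.6), $p_{t+(\Lambda-1)s}(x,y)\le Cp(y)$.

By (3.3) and (3.2), the difference quotients of $p_s$ in its first variable, at distances up to $\sqrt s$, are at most $Cs^{-1/2}p_{\Lambda s}$. Composing on the right with $p_{t-s}$ proves (a).

For (b), (3.2) gives $p_s(\cdot,z)\le C_Hp_{\Lambda s}(\cdot,y)$. Compose on the left with $p_{t-s}$.

For (c), let $b$ be large and $R^2\ge\Lambda^2b$. Put $n=\lfloor m/b\rfloor$ and $h=(\Lambda-1)t/n$. Then $\Lambda h\le t$ and $b\le h\omega(y)^2\le8\Lambda b$. Lemma 4 gives
$$p_{t+h}(x,y)\ge ce^{ab}p(y),\qquad p_{t+\Lambda h}(x,y)\le Ce^{C_2b}p(y).$$
Take $H=H_0b$, with $H_0$ independent of $b$ and so large that $r=r(y)$ satisfies $r^2\ge h$ and $ar^2/h\ge C_2b$. Note that $r^2/h\le H_0^2b$.

Split the integral $p_{t+h}(x,y)=\int p(z)p_h(z,y)\,d\mu(z)$ at $d(z,y)=r$. By (3.4), the outer part is at most
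$$Ce^{-ar^2/h}p_{t+\Lambda h}(x,y)\le Cp(y).$$
In the inner part, doubling gives $p_h(z,y)\le Cb^C/V(y,r)$. Hence
$$(ce^{ab}-C)\,p(y)\le\frac{Cb^C}{V(y,r)}\int_{B(y,r)}p .$$
Taking $b$ large proves (c). ∎

*Proof of Proposition 3.* Let $\eta$ be a small number, fixed below, and take $H,R$ from Lemma 5(c). Put
$$B_0=B(x,R\sqrt t),\qquad F=\mathcal X\setminus B_0,\qquad g=|f-f_{B_0}|.$$
By (3.3), the reverse Fatou lemma and Lemma 5(a), $|\nabla P_tf|(x)\le C\int g\omega p$. This integral is finite by (3.4). It suffices to show that
$$\int g\omega p\le C\int|\nabla f|\,p.\tag{3.7}$$

On $\lambda B_0$ we have $p\asymp V(x,\sqrt t)^{-1}$ and $\omega\le Ct^{-1/2}$. So (3.1) bounds the integral over $B_0$ by the right side of (3.7).

The function $\omega$ is $1/t$-Lipschitz. Enlarge $R$ so that $R^2\ge6\lambda H$. Then $\omega(z)/\omega(y)\in[1/2,2]$ whenever $y\in F$ and $d(y,z)\le3\lambda r(y)$. By Lemma 5(c),
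$$\int_Fg\omega p\le\eta\int_F\frac{\omega(y)}{V(y,r(y))}\int_{B(y,r(y))}\big(g(z)+|f(y)-f(z)|\big)p(z)\,d\mu(z)\,d\mu(y).$$
Write the right side as $\eta(S_1+S_2)$, corresponding to the two summands.

In this integral $y\in B(z,2r(z))\subset B(y,5r(y))$. Fubini's theorem therefore gives $S_1\le C_3\int g\omega p$, where $C_3$ depends only on the doubling constant. Fix $\eta=1/(2C_3)$.

For $S_2$, cover $F$ by balls $B_i=B(y_i,r(y_i))$, with $y_i\in F$, such that the balls $\frac15B_i$ are disjoint. The balls $3\lambda B_i$ have bounded overlap, by doubling and the comparability of their radii. By Lemma 5(b), $p\asymp p(y_i)$ on $3\lambda B_i$. By (3.1), the part of $S_2$ with $y\in B_i$ is at most
$$\frac{C\omega(y_i)p(y_i)}{\mu(3B_i)}\iint_{3B_i\times3B_i}|f(y)-f(z)|\le C\int_{3\lambda B_i}|\nabla f|\,p .$$
Summing over $i$ and absorbing $\eta S_1$ proves (3.7). ∎

## 4. Proof of Theorem B

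Here $P_t$ is the semigroup of the form $\int_D\nabla u\cdot\nabla v-(Z\cdot\nabla u)v$ on $W^{1,2}(D)$. It preserves positivity, and for data as in (i) and (ii) it is the semigroup of the reflecting diffusion. We verify (3.1)–(3.3) on $(D,\rho)$ with Lebesgue measure.

**Charts.** Given $x_0$, put $w_0=w(x_0)$ and
$$\Psi(x,s)=\big(x,\ \phi_1(x)+s\,w(x)/w_0\big),\qquad|x-x_0|\le1,\quad0\le s\le w_0 .$$
Since $|\nabla w|\le Kw$, these maps are bi-Lipschitz and have Hölder continuous differentials, uniformly in $x_0$.

A ball of radius $r$ centred in the slab meets it in a convex set of volume comparable to $r^d\min(r,w_0)$. Convex sets satisfy the $L^1$ and $L^2$ Poincaré inequalities with constants controlled by their diameters. This proves (3.1) and its $L^2$ analogue.

**Lemma 6.** *Let $u\in W^{1,2}(D)$ be a weak Neumann solution of $\Delta u=F$. For interior points $z$ and all $r$ below a uniform threshold,*
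$$|\nabla u(z)|\le C\Big(r^{-1}\sup_{B(z,r)}|u|+r\sup_{B(z,r)}|F|\Big).$$

*Proof.* We use Campanato's iteration and check that it is uniform in the thickness. After the chart and a linear change of variables, the equation becomes $\operatorname{div}(\mathcal A\nabla u)=\tilde F$ on a slab $S$, with the conormal boundary condition and $|\tilde F|\le C|F|$. On $U_r=S\cap B(z,r)$ we have $|\mathcal A-I|\le Cr^\eta$ for some $\eta>0$.

Let $\|\cdot\|_r$ be the normalised $L^2(U_r)$ norm. Let $h$ minimise the Dirichlet integral on $U_r$ among functions equal to $u$ on the spherical part of $\partial U_r$. Test both equations with $u-h$, and use the one-dimensional Poincaré inequality on lines parallel to the slab. This gives
$$\|\nabla(u-h)\|_r\le Cr^\eta\|\nabla u\|_r+Cr\sup|F|.$$

Repeated even reflection extends $h$ harmonically to the whole ball. Each point of $U_r$ has at most $Cr^{d+1}/|U_r|$ reflected copies in the ball.

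Let $q\in\mathbb R^{d+1}$, and apply interior estimates to $\partial_ih-q_i$ for the $d$ directions parallel to the slab. The one remaining second derivative is controlled by $\Delta h=0$. Thus
$$\sup_{U_{r/2}}|\nabla^2h|\le Cr^{-1}\|\nabla h-q\|_r .$$
Put $G(r)=\inf_q\|\nabla u-q\|_r$. For a small uniform $\vartheta$, the last two estimates give
$$G(\vartheta r)\le\tfrac12G(r)+Cr^\eta\|\nabla u\|_r+Cr\sup|F|.$$

Let $r_j=\vartheta^jr$. The means of $\nabla u$ on $U_{r_j}$ and $U_{r_{j+1}}$ differ by at most $CG(r_j)$. Summing over $j$ gives
$$\max_{j\le n}\|\nabla u\|_{r_j}\le C\|\nabla u\|_r+Cr^\eta\max_{j\le n}\|\nabla u\|_{r_j}+Cr\sup|F|.$$
For small $r$ the middle term is absorbed. Let $n\to\infty$, bound $\|\nabla u\|_r$ by Caccioppoli's inequality, and adjust $r$ by a fixed factor. ∎

**The case $Z=0$.** Doubling and the $L^2$ Poincaré inequality at small scales imply the following [S3, HS]. The Neumann heat kernel $q_t$ is continuous and conservative. For small $t$ it satisfies (3.2), and $t|\partial_tq_t|$ satisfies the upper bound in (3.2).

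Apply Lemma 6 to $q_t(\cdot,z')$ with $r=\sqrt t$. For a suitable $\Lambda$ this gives
$$q_t+\sqrt t\,|\nabla q_t|\le Cq_{\Lambda t},$$
where gradients are taken in the first variable.

**Adding the drift.** Duhamel's formula gives $p_t=\sum_{n\ge0}q_t^{(n)}$, where $q^{(0)}=q$ and
$$q_t^{(n+1)}(z,z')=\int_0^t\!\!\int_Dq_{t-s}(z,\xi)\,Z(\xi)\cdot\nabla q_s^{(n)}(\xi,z')\,d\xi\,ds.$$
The kernels $q_{\Lambda t}$ form a semigroup, so induction gives
$$|q_t^{(n)}|+\sqrt t\,|\nabla q_t^{(n)}|\le\frac{C^{n+1}t^{n/2}}{\Gamma((n+1)/2)}\,q_{\Lambda t}.$$
The series therefore converges to a continuous kernel. It has total mass one, because $\int\nabla q_s(\xi,z')\,dz'=0$. Moreover,
$$|p_t-q_t|\le C\sqrt t\,q_{\Lambda t},\qquad|\nabla p_t|\le Ct^{-1/2}q_{\Lambda t}.$$

These bounds give (3.3) and the upper bound in (3.2). For small $t$ they also give $p_t(z,z')\ge c/V(z,\sqrt t)$ when $\rho(z,z')\le\sqrt t$. Chaining along a geodesic in $O(1+\rho(z,z')^2/t)$ steps gives the lower bound in (3.2). Proposition 3 and the semigroup property now prove (E).

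**Comparison with (i)–(v).** If (i)–(v) hold and $Z$ is bounded, then (v) gives $\Delta w\ge-Cw$. By (iii), the two matrices $KwI-(-1)^i\operatorname{Hess}\phi_i$ are nonnegative. Their traces sum to $2dKw-\Delta w\le Cw$. Hence both Hessians are bounded, and the hypotheses of Theorem B hold. ∎

## 5. Proof of Corollary C

Let $t\le1$, and let $f\in C_b^1$ with $\inf f>0$. Itô's formula gives
$$\operatorname{Ent}:=P_t(f\log f)-P_tf\log P_tf=\int_0^tP_s\frac{|\nabla P_{t-s}f|^2}{P_{t-s}f}\,ds.$$
By (E) and Cauchy–Schwarz, $|\nabla P_sg|^2/P_sg\le CP_s(|\nabla g|^2/g)$ for $s\le1$ and positive $g$. Hence
$$ct\,\frac{|\nabla P_tf|^2}{P_tf}\le\operatorname{Ent}\le Ct\,P_t\frac{|\nabla f|^2}f.$$
Applying the upper bound to $f^2+\eta$ and letting $\eta\to0$ proves the logarithmic Sobolev inequality.

Put $m=P_tf$ and $n=(P_tf^p)^{1/p}$. Jensen's inequality gives $\operatorname{Ent}\le\frac p{p-1}\,m\log(n/m)$. Since $m^2\log(n/m)\le n^2$, the lower bound yields
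$$|\nabla P_tf|^2\le\frac{Cn^2}{(p-1)t}.$$
After taking square roots and integrating along paths, this inequality is stable under bounded pointwise limits. It therefore extends to bounded measurable $f\ge0$, and then to $f=f^+-f^-$. For $t>1$, write $P_t=P_1P_{t-1}$ and use Jensen's inequality. ∎
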